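\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\nfr}{\mathfrak{n}}
\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\DCF}{\mathsf{DCF}_0}
\newcommand{\Kden}{\mathcal{K}_{\textnormal{dense}}}
\newcommand{\Rden}{\mathcal{R}_{\textnormal{dense}}}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Counting the needles in a haystack of differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\Kden$ be the ring of meromorphic functions on dense open subsets of $\Cb$, with two functions identified when they coincide on a dense open set. Hanson proved that each quotient of $\Kden$ by a maximal ideal is a saturated differentially closed field of cardinality $2^{\aleph_0}$. We give a short proof that yields differential closedness and saturation together, without forcing, perfect sets, or stability theory. The point is that one only needs many solutions that are independent over $\Qb$. A count of transcendence degrees then shows that any equation of lower order, whatever its coefficients, holds for only finitely many of them.
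\end{abstract}

\maketitle

\section*{Introduction}

It is much easier to prove that differentially closed fields exist than to point at one. Spodzieja \cite{Spodzieja} builds examples from Nash functions, and Le\'on S\'anchez and Tressl \cite{LST} build them from iterated power series. Recently Hanson found an example that takes one line to describe: divide the ring $\Kden$ of densely defined meromorphic functions by a maximal ideal.

\begin{thm}[Hanson {\cite[Thm.~2.7]{Hanson}}]\label{thm:main}
  Let $\mfr$ be a maximal ideal of $\Kden$. Then $\Kden/\mfr$ is a differentially closed field of characteristic $0$, it has cardinality $2^{\aleph_0}$, and it is saturated. Consequently all such quotients are isomorphic as differential fields.
\end{thm}

The analytic idea behind this goes back to Seidenberg's embedding theorem \cite{Seidenberg1958,Seidenberg1969} (see \cite{PPR} for a modern treatment). To solve a differential equation generically over a countable field $K$ of meromorphic functions, one finds a point at which all of $K$ can be evaluated and prescribes initial values there that are algebraically independent over the values of $K$. Saturation, however, concerns every parameter set of size less than $2^{\aleph_0}$, and for uncountably many densely defined functions the Baire category theorem no longer supplies a point of evaluation.

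Hanson's proof, the only earlier one we know of, has two stages. The first establishes differential closedness by patching together Seidenberg's local solutions, using the idempotents of $\Kden$ to track what vanishes modulo $\mfr$. The second repeats the construction with a perfect set of local solutions that are mutually generic over the field of coefficients. The existence of such sets is \cite[Facts~A.2 and~A.3]{Hanson}, where a proof is indicated using mutually Cohen generic reals over a countable transitive model of set theory. The patched solutions form Morley sequences, and a criterion for $\aleph_0$-stable theories \cite[Prop.~7.21]{Pillay} gives saturation.

Most of this effort goes into making the solutions independent \emph{over the coefficients}. So one may ask:
\begin{center}
  What if we ignore the coefficients and only make the solutions independent over $\Qb$?
\end{center}
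Such solutions are easy to obtain. We draw their initial values from a transcendence basis of $\Cb$, and there is no field of coefficients to evaluate. Each non-zero rational polynomial in the solutions is then a unit of $\Kden$, so we need to know nothing about $\mfr$. Some of the solutions may fail to be generic over a given field $K$; these are the needles in our haystack. But an equation of lower order with $d$ coefficients accounts for at most $d$ needles (Lemma~\ref{lem:count}), so there are at most $|K|$ needles among $2^{\aleph_0}$ solutions. Any remaining solution serves for both differential closedness and saturation.

This reduction to $\Qb$ is our contribution. The patching over disjoint open sets and the plan of producing continuum many independent solutions are Hanson's, the use of transcendental initial values is Seidenberg's, and the count is the familiar one showing that a finite tuple in a field has finite weight. Beyond elementary algebra and complex analysis, we use Cauchy's existence theorem (Fact~\ref{fact:Cauchy}) and the textbook model theory in Fact~\ref{fact:Blum}, both of which the original proof also needs.

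Section~\ref{sec:ring} recalls the ring, Section~\ref{sec:solutions} constructs the solutions, and Section~\ref{sec:saturated} proves Theorem~\ref{thm:main}. Section~\ref{sec:general} discusses variants.

\section{The ring $\Kden$}\label{sec:ring}

\begin{defn}[{\cite[Def.~1.1]{Hanson}}]
  Consider all meromorphic functions whose domains are dense open subsets of $\Cb$, connected or not, and identify two of them if they coincide on a dense open set. The classes $[f]$ form a differential ring $\Kden$, with sums, products, and derivatives computed on common domains.
\end{defn}

Deleting poles shows that every class has a holomorphic representative. From now on, $\mfr$ is a maximal ideal of $\Kden$, $F = \Kden/\mfr$, and $[[f]]$ is the image of $[f]$ in $F$. We write $\cfr$ for $2^{\aleph_0}$. The following observations are from \cite[Props.~1.2 and~A.1]{Hanson}.

\begin{prop}\label{prop:basic}
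  All ideals of $\Kden$ are closed under differentiation, and $F$ is a differential field of characteristic $0$ and cardinality $\cfr$.
\end{prop}
\begin{proof}
  Given $f$, let $g$ be $0$ on those components of the domain where $f$ vanishes identically, and $f'/f$ on the others. Then $[f'] = [g][f]$, which proves the first claim. So the derivation descends to $F$.

  The constant functions embed $\Cb$ in $F$. For the upper bound on $|F|$, there are only $\cfr$ open subsets of $\Cb$, and a holomorphic function on one of them is determined by its values on a countable dense subset.
\end{proof}

Independence over $\Qb$ can be tested at a single point of each component.

\begin{lem}\label{lem:test}
  Let $(f_j)_{j \in J}$ be holomorphic functions on a dense open set $U \subseteq \Cb$. Suppose that each component of $U$ contains a point $z$ for which $(f_j(z))_{j \in J}$ is algebraically independent over $\Qb$. Then $([[f_j]])_{j \in J}$ is algebraically independent over $\Qb$.
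\end{lem}
\begin{proof}
  Let $h = Q(f_{j_1},\dots,f_{j_k})$, where $Q$ is a non-zero polynomial over $\Qb$ and the indices are distinct. On no component of $U$ does $h$ vanish identically, so $1/h$ is meromorphic on $U$. Thus $[h]$ is a unit, and $[[h]] \neq 0$.
\end{proof}

\section{$\Kden/\mfr$ has many solutions}\label{sec:solutions}

For a differential ring $R$, let $R\{x\} = R[x,x',x'',\dots]$. The \emph{order} of $p \in R\{x\} \setminus R$ is the largest $n$ such that $x^{(n)}$ occurs in $p$. Non-zero elements of $R$ have order $-1$. It will be convenient to give the zero polynomial order $\omega$.

\begin{defn}
  Let $0 \leq n \leq \omega$. A family $(a_\alpha)_{\alpha < \cfr}$ in $F$ is \emph{$n$-free} if the family $(a_\alpha^{(i)})_{\alpha < \cfr,\, i < n}$ is algebraically independent over $\Qb$. (Every family is $0$-free, even one with repetitions.)
\end{defn}

We will show that an equation of order $n$ has an $n$-free family of solutions. All discs below are open.

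\begin{fact}[Cauchy; see {\cite[Ch.~1, Sec.~8]{CL}}]\label{fact:Cauchy}
  Let $n \geq 1$ and let $\varphi$ be holomorphic near $(z_0,b) \in \Cb \times \Cb^n$. There are a disc $V$ centered at $z_0$ and an open set $W \ni b$ such that for every $c \in W$, the problem
  \[
    f^{(n)} = \varphi(z,f,\dots,f^{(n-1)}), \qquad f^{(i)}(z_0) = c_i \quad (i < n)
  \]
  has a holomorphic solution on $V$.\footnote{One disc serves for all $c$ near $b$ because the radius in Cauchy's theorem depends only on the size of a polydisc about the initial point and a bound there for the associated first-order system.}
\end{fact}

\begin{lem}\label{lem:local}
  Let $P$ be a differential polynomial of order $n$, with $0 \leq n < \omega$, whose coefficients are holomorphic functions on a disc $O$. There are a disc $V \subseteq O$, with center $z_0$, and a non-empty open $W \subseteq \Cb^n$ such that for every $c \in W$, some holomorphic $f$ on $V$ satisfies $P(f) = 0$ and $f^{(i)}(z_0) = c_i$ for $i < n$.
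\end{lem}
\begin{proof}
  Let $E$ be the fraction field of the ring of holomorphic functions on $O \times \Cb^n$. Writing $y$ for $(x,\dots,x^{(n-1)})$ and $X$ for $x^{(n)}$, view $P = P(z,y,X)$ as a non-constant element of $E[X]$. Factor it as $P_1P_2$ with $P_1$ monic and irreducible. The discriminant of $P_1$ is a non-zero element of $E$, so there is a point $(z_0,b)$ near which the coefficients of $P_1$ and $P_2$ are holomorphic and the discriminant does not vanish. Then $P_1(z_0,b,X)$ has a simple root. The implicit function theorem gives a holomorphic $\varphi$ near $(z_0,b)$ with $P_1(z,y,\varphi(z,y)) = 0$, and hence with $P(z,y,\varphi(z,y)) = 0$. If $n = 0$, take $f = \varphi$. Otherwise apply Fact~\ref{fact:Cauchy}.
\end{proof}

\begin{prop}\label{prop:free}
  If $p \in F\{x\}$ has order $n$, with $0 \leq n \leq \omega$, then $F$ contains an $n$-free family $(a_\alpha)_{\alpha < \cfr}$ of zeros of $p$.
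\end{prop}
\begin{proof}
  Since $\trdeg(\Cb/\Qb) = \cfr$, there are complex numbers $(c_{\alpha,i})_{\alpha < \cfr,\, i < \omega}$ algebraically independent over $\Qb$. They remain so if we add an element of $\Qb(\sqrt{-1})$ to each. We may therefore move each $c_{\alpha,i}$ into any non-empty open set we like.

  If $n = \omega$, that is, if $p = 0$, arrange that $|c_{\alpha,i}| < 1$ and let $f_\alpha(z) = \sum_i c_{\alpha,i}z^i/i!$. These functions are entire and $f_\alpha^{(i)}(0) = c_{\alpha,i}$, so $([[f_\alpha]])_{\alpha < \cfr}$ is $\omega$-free by Lemma~\ref{lem:test}.

  Now let $n < \omega$. After dividing $p$ by one of its coefficients, we may assume that some monomial involving $x^{(n)}$ has coefficient $1$. Lift this coefficient to the constant function $1$, and lift the other non-zero coefficients to holomorphic functions on a common dense open set $U$. The resulting differential polynomial $P$ has order exactly $n$ on every disc in $U$.

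  Call a disc $V \subseteq U$ \emph{good} if it carries holomorphic solutions $(f_{V,\alpha})_{\alpha < \cfr}$ of $P = 0$ such that the values of $(f_{V,\alpha}^{(i)})_{\alpha < \cfr,\, i < n}$ at its center are algebraically independent over $\Qb$. Every disc in $U$ contains a good disc: apply Lemma~\ref{lem:local} and move each tuple $(c_{\alpha,i})_{i < n}$ into $W$.

  Take a maximal family of pairwise disjoint good discs. Its union $U'$ is dense in $\Cb$, since otherwise $U \setminus \overline{U'}$ would contain another good disc. Let $f_\alpha$ be the function on $U'$ that equals $f_{V,\alpha}$ on each disc $V$ of the family. Then $P(f_\alpha) = 0$, so $a_\alpha = [[f_\alpha]]$ is a zero of $p$. By Lemma~\ref{lem:test}, applied at the centers of the discs, $(a_\alpha)_{\alpha < \cfr}$ is $n$-free.
\end{proof}

\section{$\Kden/\mfr$ is differentially closed and saturated}\label{sec:saturated}

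We now count the needles. Note that the coefficients of $q$ in the next lemma are arbitrary elements of $F$, which may be chosen after the family.

\begin{lem}\label{lem:count}
  Let $(a_\alpha)_{\alpha < \cfr}$ be $n$-free, and let $q \in F\{x\}$ be non-zero of order $r < n$, with $d$ non-zero coefficients. Then $q(a_\alpha) = 0$ for at most $d$ indices $\alpha$.
\end{lem}
\begin{proof}
  If $r = -1$, then $q$ has no zeros. Otherwise, let $S$ be a finite set of indices with $q(a_\alpha) = 0$ for all $\alpha \in S$. Let $k$ be the field generated by the coefficients of $q$, and let $L = k(a_\alpha^{(i)} : \alpha \in S,\ i \leq r)$. For each $\alpha \in S$, the $r+1$ elements $a_\alpha,\dots,a_\alpha^{(r)}$ are algebraically dependent over $k$, so they contribute at most $r$ to $\trdeg(L/k)$. Together with $n$-freeness, this gives
  \[
    (r+1)|S| \leq \trdeg(L/\Qb) \leq d + r|S|.
  \]
  Hence $|S| \leq d$.
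\end{proof}

Let $K$ be a differential field and let $p \in K\{x\}$ have order $n$, with $0 \leq n \leq \omega$. An element $a$ of a differential field extension of $K$ is a \emph{generic zero of $p$ over $K$} if $p(a) = 0$ and $q(a) \neq 0$ for all non-zero $q \in K\{x\}$ of order less than $n$.

The following facts are standard; see \cite[Sec.~4.3]{Marker}. The axioms in (1) and the description of types in (2) are due to Blum \cite{Blum}. For completeness, Appendix~\ref{ap:types} recalls how (2) follows from (1).

\begin{fact}\label{fact:Blum}\leavevmode
  \begin{enumerate}
  \item A differential field of characteristic $0$ is differentially closed if and only if it contains a solution of $p(x) = 0 \neq q(x)$ whenever $p$ and $q$ are non-zero differential polynomials over it and $q$ has lower order than $p$. The theory $\DCF$ of these fields is complete and eliminates quantifiers.
  \item Let $K$ be a differential subfield of $M \models \DCF$ and let $b \in M$. There is a $p \in K\{x\}$ of order $n$, with $0 \leq n \leq \omega$, such that every generic zero of $p$ over $K$ in $M$ has the same type over $K$ as $b$.
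  \item Saturated models of a complete theory that have the same cardinality are isomorphic.
  \end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $K \subseteq F$ be a differential subfield with $|K| < \cfr$, and let $p \in K\{x\}$ have order $n$, with $0 \leq n \leq \omega$. Proposition~\ref{prop:free} gives an $n$-free family $(a_\alpha)_{\alpha < \cfr}$ of zeros of $p$. There are at most $|K|$ non-zero $q \in K\{x\}$ of order less than $n$, and by Lemma~\ref{lem:count} each of them vanishes at $a_\alpha$ for only finitely many $\alpha$. As $K$ is infinite, this excludes at most $|K| < \cfr$ indices. Therefore
  \begin{equation}\label{eq:generic}\tag{$*$}
    F \text{ contains a generic zero of } p \text{ over } K.
  \end{equation}

  Given $p$ and $q$ as in Fact~\ref{fact:Blum}(1), apply \eqref{eq:generic} to the countable differential field generated by their coefficients. This shows that $F \models \DCF$.

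  Any subset of $F$ of size less than $\cfr$ generates a differential field $K$ of size less than $\cfr$. A $1$-type over $K$ is realized in some elementary extension $M$ of $F$, so by Fact~\ref{fact:Blum}(2) and \eqref{eq:generic} it is realized in $F$. Since $|F| = \cfr$ by Proposition~\ref{prop:basic}, $F$ is saturated. The last assertion of the theorem follows from Fact~\ref{fact:Blum}(3).
\end{proof}

\section{Generalizations and questions}\label{sec:general}

Section~\ref{sec:saturated} involves no analysis. It shows that any differential field of characteristic $0$ and cardinality $\cfr$ that satisfies Proposition~\ref{prop:free} is a saturated model of $\DCF$. As an example, consider the ring $\Rden$ of \cite[Sec.~4]{Hanson}, which is defined like $\Kden$ from real-valued meromorphic functions on dense open subsets of $\Rb$.

\begin{prop}
  For every maximal ideal $\nfr$ of $\Rden$, $(\Rden/\nfr)[\sqrt{-1}]$ is a differential field isomorphic to $\Kden/\mfr$.
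\end{prop}
\begin{proof}
  Since $1 + [f]^2$ is a unit for every $[f] \in \Rden$, $-1$ is not a square in $\Rden/\nfr$. So $(\Rden/\nfr)[\sqrt{-1}]$ is a field. It is a quotient of $\Rden[\sqrt{-1}]$, the ring of classes of complex-valued analytic functions on dense open subsets of $\Rb$. The proofs in Sections~\ref{sec:ring} and~\ref{sec:solutions} apply to this ring, with intervals in place of discs. The only change is in Lemma~\ref{lem:local}, where we first extend the coefficients holomorphically to a small disc $O$ centered on the given interval and then choose $z_0$ to be real. This is possible because a non-zero holomorphic function on $O \times \Cb^n$ cannot vanish on all of $(O \cap \Rb) \times \Cb^n$. Now Section~\ref{sec:saturated} applies.
\end{proof}

Hanson asks whether the construction on $\Cb^m$ yields differentially closed fields with $m$ commuting derivations. In that setting a $1$-type is no longer described by a single equation, so our proof does not apply as it stands.

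\begin{quest}
  Can independence over $\Qb$ be used to show that the analogous quotients for $\Cb^m$ are differentially closed and saturated?
\end{quest}

\appendix

\section{Types are determined by generic zeros}\label{ap:types}

This is the usual deduction of Fact~\ref{fact:Blum}(2) from quantifier elimination. Let $n \leq \omega$ be largest such that $(b^{(i)})_{i < n}$ is algebraically independent over $K$. If $n = \omega$, let $p = 0$. Otherwise let $p \in K[x,\dots,x^{(n)}]$ be an irreducible polynomial with $p(b) = 0$; its order is necessarily $n$. Let $a$ be a generic zero of $p$ over $K$. By quantifier elimination, it suffices to find a $K$-isomorphism of the differential fields generated by $a$ and $b$ over $K$ that sends $a$ to $b$. For $n = \omega$, the map $a^{(i)} \mapsto b^{(i)}$ is one.

Suppose $n < \omega$, and let $u$ be either $a$ or $b$. The elements $u,\dots,u^{(n-1)}$ are algebraically independent over $K$, so by Gauss's lemma $p(u,\dots,u^{(n-1)},X)$ is irreducible over $K(u,\dots,u^{(n-1)})$. Hence $a^{(i)} \mapsto b^{(i)}$, for $i \leq n$, defines a $K$-isomorphism of fields
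\[
  \sigma : K(a,\dots,a^{(n)}) \to K(b,\dots,b^{(n)}).
\]
Differentiating $p(u) = 0$ gives $s(u)u^{(n+1)} = t(u)$, where $s = \partial p/\partial x^{(n)}$ and $t \in K[x,\dots,x^{(n)}]$ depend only on $p$. Irreducible polynomials in characteristic $0$ are separable, so $s(u) \neq 0$. Thus both fields are closed under the derivation, and $\sigma$ commutes with it on generators and therefore everywhere. \qed

\end{document}
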